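\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{\max}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\ouz}{\overline{u}_0}
\newcommand{\calS}{\mathcal{S}}
\begin{document}
\title{Finite-time blow-up near spatial homogeneity in a Keller--Segel system with immobile attractant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux problem for the chemotaxis system
\[
 u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=u-av,
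\]
with $a>0$, in a smoothly bounded domain $\Omega\subset\R^n$, $n\le 3$.

For $n=1$, Nagai and Nakaki found unbounded solutions starting arbitrarily close to each equilibrium $(\mu,\frac{\mu}{a})$ with $\mu>a$. Nagai's conjecture asserts that every neighborhood of such an equilibrium contains initial data which lead to blow-up in finite time.

We prove this conjecture for all $n\le 3$, without symmetry assumptions and with neighborhoods taken in $C^\infty(\bom)$. The solutions obtained blow up at a single point, and this behavior is stable under perturbations of the data. Moreover, data with these properties are $L^\infty$-dense among all initial data with mean cell density at least $a$. The threshold $a$ is sharp.
\end{abstract}

\section{Introduction}
Gliding myxobacteria leave trails of slime, and other members of the colony prefer to move along these trails. Unlike the attractant in the classical Keller--Segel model (\cite{KS}), such a cue stays where it has been deposited. Continuum descriptions of this situation were derived from reinforced random walks in \cite{OS}, and they couple a taxis equation to an ordinary differential equation. If the response to the cue, its production and its decay are all linear, one arrives at
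\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\[1mm]
 v_t=u-av, & x\in\Omega,\ t>0,\\[1mm]
 (\nabla u-u\nabla v)\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $u$ is the cell density, $v$ is the concentration of the attractant, and $a>0$.

When the attractant diffuses, much is known about the abundance of singularities. Solutions on intervals are then global (\cite{OY}), whereas in balls of dimension at least three, blow-up data are dense among radial data in a topology of $L^p\times W^{1,2}$ type (\cite{W13}). We refer to \cite{AKK,W19} for the instability of constant states in such systems, and to \cite{CS} for generic singularity formation in the plane.

For immobile attractants the picture is less complete. If $n=1$ and $a=0$, then (\ref{0}) has explicit solutions that blow up in finite time (\cite{LS}). Dirac mass formation in a related one-dimensional model, again without decay, was studied in \cite{KSV}. For $a>0$, problem (\ref{0}) has the equilibria $(\mu,\frac{\mu}{a})$, $\mu>0$. Nagai and Nakaki (\cite{NN}) studied their stability on an interval. They showed that if $\mu>a$, then arbitrarily small perturbations can produce solutions that become unbounded in finite or infinite time, and they conjectured that the blow-up takes place in finite time. In the formulation of \cite{LR,HLR}, this is the following statement.
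\begin{quote}
{\bf Nagai's conjecture.} If $\mu>a$, then every neighborhood of $(\mu,\frac{\mu}{a})$ contains initial data for which the solution of (\ref{0}) blows up in finite time.
\end{quote}
A proof for $n=1$ by means of Fourier series was proposed in \cite{LR}. The erratum \cite{HLR} corrected an estimate in that paper and left the conclusion conditional on the convergence of a recursively defined sequence. We are not aware of an unconditional proof, nor of a corresponding result in general multi-dimensional domains.

To see the difficulty, write $z:=e^{-v}$ and $b:=uz$. Then $z_t=-b+avz$, and blow-up means that $z$ reaches zero. A similar structure was used in \cite{MKSZ} to obtain single-point blow-up in reaction-diffusion-ODE systems. There the data have a H\"older cusp, which the more regular diffusing component cannot remove. For smooth data this mechanism is not available. Near a smooth minimum of $z$, the absorption rate $b/z$ in the equation for $b$ has the critical size of an inverse square, and $b$ decays at the very point where it is needed to push $z$ to zero. The main task is to prove that the minimum nevertheless does not flatten.

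\medskip\noindent
{\bf Main results.}\quad
Throughout, $n\in\{1,2,3\}$, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, and $a>0$ and $\vartheta\in(0,1)$ are fixed. We take initial data from
\[
 X:=\Big\{(u_0,v_0)\in (C^{2+\vartheta}(\bom))^2\ \Big|\ u_0>0,\ v_0\ge0 \mbox{ in }\bom,\ (\nabla u_0-u_0\nabla v_0)\cdot\nu=0\mbox{ on }\partial\Omega\Big\}
\]
and write $\ouz:=\frac1{|\Omega|}\io u_0$. All such data give rise to a unique classical solution on a maximal interval $[0,\tm)$ (Lemma \ref{loc}). We speak of \emph{single-point blow-up} if $\tm<\infty$, if $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow\tm$, and if there is $x_\star\in\Omega$ such that $u$ is bounded in $(\Omega\setminus B_r(x_\star))\times(0,\tm)$ for each $r>0$ and
\begin{equation}\label{profile}
 \sup_{x\in\Omega\setminus\{x_\star\}}\Big|\lim_{t\nearrow\tm}v(x,t)+2\ln|x-x_\star|\Big|<\infty.
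\end{equation}
Let $\calS$ be the \emph{interior}, relative to $X$ with the topology of $(C^{2+\vartheta}(\bom))^2$, of the set of data that lead to single-point blow-up. Our first result confirms Nagai's conjecture.

\begin{theo}\label{T1}
Let $\mu>a$. Then there are $(u_{0j},v_{0j})\in\calS\cap(C^\infty(\bom))^2$, $j\in\mathbb{N}$, which are constant near $\partial\Omega$ and satisfy $\io u_{0j}=\mu|\Omega|$, such that
\[
 u_{0j}\to\mu\quad\mbox{and}\quad v_{0j}\to\frac{\mu}{a}\qquad\mbox{in $C^k(\bom)$ as $j\to\infty$, for every $k\in\mathbb{N}$.}
\]
\end{theo}

With respect to uniform convergence, the same instability is shared by every solution of sufficiently large mass, including the critical one.

\begin{theo}\label{T2}
Let $(u_0,v_0)\in X$ be such that either $\ouz\ge a$ or $\tm<\infty$. Then for each $\delta>0$ there is $(\widetilde u_0,\widetilde v_0)\in\calS$ with $\io\widetilde u_0=\io u_0$ and
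\[
 \|\widetilde u_0-u_0\|_{L^\infty(\Omega)}+\|\widetilde v_0-v_0\|_{L^\infty(\Omega)}<\delta.
\]
\end{theo}

The number $a$ cannot be lowered in either theorem. This is shown by the following counterpart of the one-dimensional stability theory in \cite{NN}.

\begin{prop}\label{P3}
Let $\mu\in(0,a)$. Then there is $\delta>0$ such that if $(u_0,v_0)\in X$ and $\|u_0-\mu\|_{L^\infty(\Omega)}+\|v_0-\frac{\mu}{a}\|_{L^\infty(\Omega)}<\delta$, then the solution of (\ref{0}) is global and converges to $(\ouz,\frac{\ouz}{a})$ in $(L^\infty(\Omega))^2$ at an exponential rate.
\end{prop}

Letting $\mu\searrow a$ in Theorem \ref{T1}, we thus see that $(\mu,\frac{\mu}{a})$ is a $C^\infty$ limit of blow-up data if and only if $\mu\ge a$. We do not claim that every unbounded solution blows up in finite time. The case $n\ge4$ is not covered, because inequality (\ref{Lz}) below then has no counterpart with $\alpha>0$.

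\medskip\noindent
{\bf Organization of the paper.}\quad
Sections \ref{s3} and \ref{s4} derive a blow-up criterion. We consider a narrow, nearly quadratic well of $z$ for as long as $D^2z$ stays close to its initial value. During this time, two barriers show that the well deepens at a definite rate and that $b$ decays logarithmically inside it (Lemmata \ref{low} and \ref{up}). Whenever $\min z$ decreases by a fixed factor, the corresponding time integral of $b$ almost solves an elliptic equation which has a Liouville property. The resulting changes of $D^2z$ are summable (Lemma \ref{inner}), so that the hypothesis on $D^2z$ persists up to blow-up. Section \ref{s5} shows that a narrow perturbation of a given solution follows an ordinary differential equation. In Section \ref{s6} we solve this equation backward in time, starting from a state that meets the criterion.

\section{Preliminaries. Local existence and an elliptic estimate}
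As is customary for taxis toward non-diffusing cues (see e.g.\ \cite{FT,TW}), we let $b:=ue^{-v}$ and rewrite (\ref{0}) as
\begin{equation}\label{0b}
 b_t=\Delta b+\nabla v\cdot\nabla b-bv_t,\qquad v_t=be^v-av,\qquad \frac{\partial b}{\partial\nu}\Big|_{\partial\Omega}=0.
\end{equation}
We freely use the local $L^p$ and Schauder estimates for linear parabolic equations, in the interior and at Neumann boundaries, and the local bound for nonnegative solutions in terms of their $L^1$ mean (\cite{LSU,Lie}).

\begin{lem}\label{loc}
For each $(u_0,v_0)\in X$ there are $\tm\in(0,\infty]$ and a unique solution of (\ref{0}) with $u,v\in E_T:=C^{2+\vartheta,1+\frac\vartheta2}(\bom\times[0,T])$ for all $T<\tm$. We have $u>0$, $v\ge0$ and $\io u(\cdot,t)=\io u_0$. If $T<\tm$, then for all nearby data the solution exists on $[0,T]$ and depends continuously in $E_T^2$ on the data. If $\tm<\infty$, then $u$ is unbounded.
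\end{lem}
\begin{proof}
Insert given functions from $E_T$ into the lower-order terms of (\ref{0b}), solve the resulting heat equation, and integrate the second equation in time. By Schauder theory, this defines a contraction on a ball in $E_T^2$ if $T$ is small in dependence on the norm of the data. Together with the maximum principle and an integration of the first equation in (\ref{0}), this gives all claims but the last.

Suppose that $\tm<\infty$ and that $u$ is bounded. Then $b$, $v$ and $v_t$ are bounded. We use the testing procedure from \cite[Lemma 5.1]{TW}. Multiplying the equation for $b$ by $-\Delta b$ and using $\|\nabla b\|_{L^4}^4\le C\|b\|_{L^\infty}^2\|\Delta b\|_{L^2}^2$, we obtain
\[
 \frac{d}{dt}\io|\nabla b|^2+c\io|\nabla b|^4\le C\io|\nabla v|^4+C,
\]
while $\nabla v_t=e^v\nabla b+(u-a)\nabla v$ yields $\frac{d}{dt}\io|\nabla v|^4\le C\io|\nabla v|^4+C\io|\nabla b|^4$. Gronwall's lemma, applied to a linear combination, bounds $\nabla v$ in $L^4(\Omega)$. As $4>n$, the $L^4$--$W^{1,\infty}$ estimate for the heat semigroup bounds $\nabla b$ in $L^\infty(\Omega)$, and hence also $\nabla v$. Applying in turn $L^p$ theory, the equation for $v$, Schauder theory and again the equation for $v$, we bound $(b,v)$ first in $(C^{1+\vartheta}(\bom))^2$ and then in $(C^{2+\vartheta}(\bom))^2$. This contradicts the maximality of $\tm$.
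\end{proof}

Near a quadratic well of $e^{-v}$, the elliptic operator in (\ref{0b}) resembles
\[
 L_0:=\Delta-\frac{2y}{1+|y|^2}\cdot\nabla .
\]
The following estimate for $L_0$ is proved by a scaling and compactness argument of the type used in \cite{Sim}. We write $\jy:=(1+|y|^2)^{1/2}$ and $B_R:=B_R(0)$.

\begin{lem}\label{ell}
Let $\gamma\in(1,2)$. Then there is $C=C(n,\gamma)$ such that for all $R\ge2$ and $\varphi\in C^2(\overline B_R)$,
\[
 \sup_{B_R}\jy^{1-\gamma}|\nabla\varphi|\le C\Big\{\sup_{B_R}\jy^{2-\gamma}|L_0\varphi|+\sup_{B_R\setminus B_{R/2}}\jy^{1-\gamma}|\nabla\varphi|\Big\}.
\]
\end{lem}
\begin{proof}
Otherwise there are $R_k$ and $\varphi_k$, with $\varphi_k(0)=0$, for which the left-hand side equals $1$ and is attained at some $y_k\in\overline B_{R_k/2}$, while the expression in braces tends to zero. Note that $|\varphi_k|\le\jy^\gamma$. By elliptic estimates, a subsequence leads to a function $\varphi$ with $\nabla\varphi\not\equiv0$ in one of two ways.
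\begin{itemize}
\item[(i)] If $(y_k)$ is bounded, then $\varphi_k\to\varphi$ in $C^1_{loc}(B_R)$ with $R=\lim R_k$. Here $L_0\varphi=0$ and $|\varphi|\le\jy^\gamma$.
\item[(ii)] If $|y_k|\to\infty$, then $|y_k|^{-\gamma}\varphi_k(|y_k|\,\cdot)\to\varphi$ in $C^1_{loc}(B_R\setminus\{0\})$ with $R=\lim R_k/|y_k|$. Here $\Delta\varphi-2|y|^{-2}y\cdot\nabla\varphi=0$ and $|\varphi|\le|y|^\gamma$.
\end{itemize}
If $R<\infty$, then $\nabla\varphi=0$ for $\frac R2<|y|<R$, hence everywhere by analyticity. So $R=\infty$. Let $f=f(r)$ be a coefficient in the expansion of $\varphi$ in spherical harmonics, and let $\lambda\in\{0\}\cup[n-1,\infty)$ be the associated eigenvalue. For $n=1$ this refers to the even and odd parts of $\varphi$, with $\lambda=0$. Since $n\le3$,
\begin{equation}\label{gap}
 s(s+n-4)\ne0\quad\mbox{and}\quad s(s+n-4)<n-1\qquad\mbox{for all }s\in(1,2).
\end{equation}
In case (ii), $f$ is a linear combination of $r^{s_+}$ and $r^{s_-}$, where $s_\pm$ are the two distinct real roots of $s(s+n-4)=\lambda$. Neither equals $\gamma$, so the bound $|f|\le Cr^\gamma$ on $(0,\infty)$ forces $f\equiv0$.

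In case (i),
\[
 f''+\Big(\frac{n-1}{r}-\frac{2r}{1+r^2}\Big)f'-\frac{\lambda}{r^2}f=0.
\]
If $\lambda=0$, then $f'=c(1+r^2)r^{1-n}$. Here $c=0$, by regularity at the origin if $n\ge2$ and by the growth bound if $n=1$. If $\lambda>0$, then $f(0)=0$, and by (\ref{gap}) the function $r^s$ with $s\in(\gamma,2)$ is a supersolution on some interval $[r_1,\infty)$. Therefore $|f|\le|f(r_1)|+\delta r^s$ there for each $\delta>0$. Thus $|f|$ attains its maximum in $(0,\infty)$, which by the equation is possible only if $f\equiv0$. In both cases $\varphi$ is constant, a contradiction.
\end{proof}

\section{Solutions with a narrow peak. Pointwise estimates}\label{s3}
Our blow-up criterion refers to the following situation.

\begin{defi}\label{peak}
Let $x_0\in\Omega$, $K\ge2$, $\sigma>0$ and $\ell\in(0,1)$ with $B_\ell(x_0)\subset\Omega$, and put $\Omega_\ell:=\ell^{-1}(\Omega-x_0)$. A solution defined on a time interval containing $[-\ell^2,0]$ has a \emph{$(K,\sigma,\ell)$-peak at $x_0$} if for each $t\in[-\ell^2,0]$ we have $\frac1K<ue^{-v}<K$ in $\bom$, and $Z:=e^{-v(x_0+\ell\,\cdot\,,t)}$ satisfies
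\[
 |D^2Z|<K\ \mbox{ in }\bom_\ell,\qquad Z>K^{-3}\ \mbox{ in }\bom_\ell\setminus B_{1/K},\qquad
 \big\|Z-\sigma-|\cdot|^2\big\|_{C^2(\overline B_{1/K})}<\frac\sigma2 .
\]
\end{defi}

Matrices are measured in the operator norm. In this section and the next, we consider a maximally extended solution with such a peak. We put $\eps:=\ell^2$ and replace $u(x,t)$ and $v(x,t)$ by $\eps u(x_0+\ell x,\eps t)$ and $v(x_0+\ell x,\eps t)$ without changing notation. With
\[
 z:=e^{-v}\le 1,\qquad b:=uz,\qquad \kappa:=a\eps v,\qquad L:=\Delta-\frac{\nabla z}{z}\cdot\nabla,
\]
we then have $\frac\eps K<b<K\eps$ for $t\in[-1,0]$, and
\begin{equation}\label{sys}
 z_t=-b+\kappa z,\qquad v_t=u-\kappa,\qquad b_t=Lb-\frac{b^2}{z}+\kappa b\qquad\mbox{in }\Omega_\ell\times(-1,\tm).
\end{equation}
Let $\kappa^\star(t):=\max\kappa(\cdot,t)$.

\begin{defi}\label{dT}
Given $\eta\in(0,\frac1{100}]$, let $T$ be the supremum of all $T'\in(0,\tm)$ such that
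\begin{equation}\label{boot}
 \|D^2z(\cdot,t)-D^2z(\cdot,0)\|_{L^\infty(\Omega_\ell)}<\eta\quad\mbox{and}\quad\int_0^t\kappa^\star<\sqrt\sigma\qquad\mbox{for all }t\in[0,T'].
\end{equation}
\end{defi}

\noindent
{\bf Convention.} Four small numbers are chosen in the following order: $\eta$, depending only on $n$; then $\rho_0\le\frac14K^{-3}$, depending on $\eta$ and $K$; then $\sigma$, depending also on $\rho_0$, $a$ and $\Omega$; and finally $\ell$. All statements in Sections \ref{s3} and \ref{s4} hold once these numbers are sufficiently small in this sense. In these sections $C$ and $c$ denote positive constants depending only on $n$, whereas $C_K$ may also depend on $K$, $a$, $\Omega$ and $\rho_0$, but not on $\sigma$ or $\ell$.

We shall use the exponents
\[
 (\alpha,N):=\Big(\frac34,\frac52\Big)\quad\mbox{if }n\le2,\qquad (\alpha,N):=\Big(\frac25,\frac32\Big)\quad\mbox{if }n=3.
\]

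\begin{lem}\label{basic}
We have $a\eps T\le\sqrt\sigma$, and for $t\in[-1,T)$,
\begin{equation}\label{b1}
 b\le2K\eps,\qquad |z_t|\le C_K\eps\le\tfrac12,\qquad |z(\cdot,t)-z(\cdot,0)|\le C_K\sqrt\sigma .
\end{equation}
The function $z(\cdot,t)$ attains its minimum $m(t)\le2\sigma$ at a unique point $\xi(t)$, and $m$ and $\xi$ are continuously differentiable. The set $\{z(\cdot,t)\le\rho_0\}$ is a compact subset of $B_{1/K}$, and in $B_{1/K}$ we have $|D^2z-2I|\le2\eta$,
\begin{equation}\label{quad}
 \big|z-m-|x-\xi|^2\big|\le\eta|x-\xi|^2,\qquad |\nabla z-2(x-\xi)|\le2\eta|x-\xi|,\qquad |\nabla z|^2\le5(z-m)
\end{equation}
and
\begin{equation}\label{Lz}
 Lz^\alpha\le\alpha z^{\alpha-1}\Big(\frac{8m}{z}-\frac18\Big).
\end{equation}
Moreover, for $0\le s\le t<T$,
\begin{equation}\label{mono}
 z(\cdot,t)\le e^{\sqrt\sigma}z(\cdot,s)\qquad\mbox{and}\qquad|\xi(t)-\xi(s)|\le2\sqrt{m(s)}.
\end{equation}
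\end{lem}
\begin{proof}
The first inequalities in (\ref{b1}) and (\ref{mono}) follow from (\ref{sys}), (\ref{boot}) and the maximum principle. In particular $z(0,t)\le2\sigma$, so that $\kappa^\star\ge a\eps$ and $a\eps T\le\sqrt\sigma$. As $\kappa z\le a\eps$, the rest of (\ref{b1}) follows. Hence $z\ge\frac12K^{-3}$ outside $B_{1/K}$, while $|D^2z-2I|\le\eta+\frac\sigma2\le2\eta$ inside. This gives the claims on $m$ and $\xi$, and (\ref{quad}) by Taylor's formula. It also gives $|\nabla z|^2\ge3.88\,(z-m)$ and $\Delta z\le2.02\,n$. Since
\[
 Lz^\alpha=\alpha z^{\alpha-1}\Big(\Delta z-(2-\alpha)\frac{|\nabla z|^2}{z}\Big)
\]
and $2.02\,n+\frac18\le3.88\,(2-\alpha)\le8$, we obtain (\ref{Lz}). Finally, $z(\xi(s),t)\le e^{\sqrt\sigma}m(s)$ and (\ref{quad}) yield the second inequality in (\ref{mono}).
\end{proof}

A first comparison argument shows that $b$ cannot decay fast enough to stop the well from deepening.

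\begin{lem}\label{low}
Let $h(t):=\frac\eps K\big(\frac{m(t)}{2\sigma}\big)^{0.99}$. Then $b\ge\frac h2$ and $m'\le-\frac h2$ for $t\in[0,T)$. In particular,
\begin{equation}\label{time}
 \eps T\le C_K\sigma\qquad\mbox{and}\qquad\int_0^T\kappa^\star\le C_K\sigma|\ln\sigma|.
\end{equation}
\end{lem}
\begin{proof}
Let $s:=\frac zm\ge1$, $\psi(s):=-\frac1{100}(2-s)_+^3$ and $\underline b:=h+h^2\psi(s)$. Then $0<\underline b\le h\le\eps$. For $s\le2$, using $\Delta z\ge1$ and (\ref{quad}) we find that
\[
 mL[\psi(s)]=\psi'\Delta z+\Big(\psi''-\frac{\psi'}{s}\Big)\frac{|\nabla z|^2}{m}\ge0.03\,(2-s)^2-0.45\,(s-1),
\]
and $-\frac1s\ge-1+\frac{s-1}2$. Hence $mL[\psi(s)]-\frac1s\ge-0.98$, and this trivially also holds for $s\ge2$. Therefore
\begin{equation}\label{l1}
 L\underline b-\frac{\underline b^2}{z}\ge-0.98\,\frac{h^2}{m}\qquad\mbox{in }\bom_\ell.
\end{equation}
Next, $\kappa^\star m=a\eps m|\ln m|\le\delta h$ with some $\delta$ that tends to zero as $\sigma\to0$. As long as $b\ge\underline b$, we thus have
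\[
 m'=-b(\xi,t)+\kappa^\star m\le-(1-h-\delta)h,
\]
and $z_t\le2\delta h$ where $s\le2$. Consequently
\[
 \underline b_t=\frac{hm'}{m}\big(0.99+1.98\,h\psi-hs\psi'\big)+\frac{h^2}{m}\psi'z_t<-0.98\,\frac{h^2}{m}
\]
if $\sigma$ and $\eps$ are small.

Initially $b>\underline b$, and $\underline b$ is spatially constant near $\partial\Omega_\ell$. At a first point of contact, $b-\underline b$ therefore has vanishing gradient and nonnegative Hessian, also if this point lies on the boundary. There $\underline b_t\ge b_t\ge L\underline b-\underline b^2/z$, which contradicts (\ref{l1}). So $b\ge\underline b\ge\frac h2$ and $m'\le-\frac h2$. We obtain (\ref{time}) on using $m$ as the variable of integration.
\end{proof}

In the opposite direction, the absorption term in (\ref{sys}) enforces a logarithmic decay of $b$. What matters later is that $N>1$.

\begin{lem}\label{up}
For $t\in[-1,T)$ we have $b\le6|\ln z|^{-N}$ in $\{z\le\rho_0\}$. Moreover,
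\begin{equation}\label{mass}
 \int_{\{z(\cdot,t)\le\rho\}}u(\cdot,t)\le C\rho^{\frac n2-1}|\ln\rho|^{-\frac32}\qquad\mbox{for all $\rho\in(0,\rho_0]$ and $t\in[0,T)$.}
\end{equation}
\end{lem}
\begin{proof}
For $t\le0$ the bound for $b$ holds because $z\ge\frac\sigma2$ and $\eps$ is small. For $t\ge0$ let
\[
 G(s):=\alpha^N|\ln s|^{-N},\qquad \Lambda:=|\ln m|,\qquad q:=m\Lambda^{N-\frac1{10}},\qquad d:=q^\alpha G'(q^\alpha)=\frac N\alpha|\ln q|^{-N-1}.
\]
Then $-G'\le sG''\le0$ on $(0,\rho_0^\alpha]$, and $64m\le q<\rho_0$ and $\frac\Lambda2\le|\ln q|\le\Lambda$. Define
\[
 \overline b:=\begin{cases}G(z^\alpha)=|\ln z|^{-N}&\mbox{if }q<z\le\rho_0,\\[1mm] G(q^\alpha)+G'(q^\alpha)(z^\alpha-q^\alpha)&\mbox{if }z\le q.\end{cases}
\]
In the second case $\frac12|\ln q|^{-N}\le\overline b\le|\ln q|^{-N}$, and so $\frac12|\ln z|^{-N}\le\overline b\le6|\ln z|^{-N}$ in both cases. As $\eps$ is small, $\kappa z\le\frac14\overline b$, and (\ref{b1}) shows that $b<\overline b$ both at $t=0$ and where $z=\rho_0$.

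Suppose that there is a first point of contact. By concavity of $G$, the second expression in the definition of $\overline b$ dominates $\overline b$ everywhere. We may therefore differentiate the expression which is valid at that point, and (\ref{sys}) gives
\begin{equation}\label{touch}
 \tfrac34\,\overline b^{\,2}\le zL\overline b-z\overline b_t\qquad\mbox{and}\qquad -z_t\le\overline b .
\end{equation}
If $z>q$, then $L\overline b\le0$ by (\ref{Lz}) and concavity, and $-z\overline b_t\le N|\ln z|^{-1}\overline b^{\,2}$. For small $\rho_0$ this contradicts (\ref{touch}).

If $z\le q$, then (\ref{Lz}) yields
\[
 zL\overline b\le\alpha d\Big(\frac zq\Big)^\alpha\Big(\frac{8m}z-\frac18\Big)\le8d\Big(\frac mq\Big)^\alpha-\frac{\alpha d}{8}\cdot\frac zq .
\]
Furthermore, $0\le G''(q^\alpha)(z^\alpha-q^\alpha)\le G'(q^\alpha)$ and $0\le-q'\le\Lambda^{N-\frac1{10}}b(\xi,t)\le6\Lambda^{-\frac1{10}}$, so that
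\[
 -z\overline b_t=-\alpha zq^{\alpha-1}q'\,G''(q^\alpha)(z^\alpha-q^\alpha)-\alpha d\Big(\frac zq\Big)^\alpha z_t\le6\alpha d\,\Lambda^{-\frac1{10}}\,\frac zq+d\,\overline b .
\]
Since $\Lambda$ is large, (\ref{touch}) now implies that $c\Lambda^{-2N}\le\Lambda^{-N-1-\alpha(N-\frac1{10})}+\Lambda^{-2N-1}$. This is impossible for small $\sigma$, because $\alpha(N-\frac1{10})>N-1$. Hence $b<\overline b$.

For $n\in\{2,3\}$, (\ref{mass}) follows by integrating $u\le6z^{-1}|\ln z|^{-N}$, where the right-hand side decreases with $z$, and $z\ge\frac12|x-\xi|^2$. For $n=1$ it suffices to note that the conserved mass satisfies $\int_{\Omega_\ell}u\le2K\ell|\Omega|/\sigma\le1$.
\end{proof}

\section{Persistence of convexity. A blow-up criterion}\label{s4}
By (\ref{sys}), controlling $D^2z$ essentially amounts to estimating time integrals of $D^2b$. We first bound time integrals of $u$ in terms of
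\[
 \omega(\rho,t):=|\ln\rho|^{-\frac32}+\Big(\frac{m(t)}\rho\Big)^{\frac14}.
\]

\begin{lem}\label{flux}
If $t_1\in[0,T)$ and $m(t_1)\le\rho\le\frac{\rho_0}2$, then
\[
 \int_{t_1}^T\int_{\{z(\cdot,t)\le\rho\}}u\le C\rho^{\frac n2}\,\omega(\rho,t_1).
\]
\end{lem}
\begin{proof}
Let $m_1:=m(t_1)$ and $\psi:=\big(1-(\frac z{2\rho})^\alpha\big)_+^3$. The function $\psi$ is convex and nonincreasing in $z^\alpha$. By (\ref{Lz}) and the inequality $z_t\le\kappa z$, we therefore have
\[
 \psi_t+L\psi\ge\frac c\rho\,{\bf 1}_{\{z\le\rho\}}-C\rho^{-\alpha}z^{\alpha-1}{\bf 1}_{\{z\le128m\}}-3\kappa^\star{\bf 1}_{\{z\le2\rho\}},
\]
where we have also used that $\rho^{-1}\le\rho^{-\alpha}z^{\alpha-1}$ if $z\le\rho$. By (\ref{quad}) and (\ref{mono}), for $t\ge t_1$ the set $\{z\le128m\}$ lies in the fixed ball $D:=B_{14\sqrt{m_1}}(\xi(t_1))$. Since $\frac{d}{dt}\int u\psi=\int u(\psi_t+L\psi)$, it follows from (\ref{mass}) and (\ref{boot}) that
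\[
 \frac1\rho\int_{t_1}^T\int_{\{z\le\rho\}}u\le C\rho^{\frac n2-1}|\ln\rho|^{-\frac32}+C\rho^{-\alpha}\int_{t_1}^T\int_Duz^{\alpha-1}.
\]
Here $uz^{\alpha-1}=\frac1{1-\alpha}(z^{\alpha-1})_t+\kappa z^{\alpha-1}$. As $2(1-\alpha)<n$, (\ref{quad}) shows that $\int_Dz^{\alpha-1}\le Cm_1^{\frac n2+\alpha-1}$ for all $t\ge t_1$. So the last double integral is at most $Cm_1^{\frac n2+\alpha-1}$, and the claim follows because $\frac n2+\alpha-1\ge\frac14$.
\end{proof}

Parabolic regularity at the length scale $\sqrt z$ turns this into bounds for derivatives of $b$.

\begin{lem}\label{reg}
Let $0\le t_1<t_2<T$ and $x_1\in\Omega_\ell$. Suppose that $\rho:=z(x_1,t_1)\le\frac{\rho_0}8$ and that $z(x_1,t)\ge\frac\rho4$ for $t\in[t_1,t_2]$. With $D:=B_{\sqrt\rho/8}(x_1)$ and $D':=B_{\sqrt\rho/16}(x_1)$, put
\[
 H(t):=\sup_{D'}\Big\{\rho^{-1}b+\rho^{-\frac12}|\nabla b|+|D^2b|\Big\}+\rho^{\frac14}[D^2b]_{C^{1/2}(D')}.
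\]
Then
\begin{equation}\label{H}
 \int_{t_1}^{t_2}H\le\frac C{|D|}\int_D\int_{t_1}^{t_2}u+C|\ln\rho|^{-\frac32}\le C\,\omega(\rho,t_1).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{b1}) and (\ref{mono}), $\frac\rho4\le z(x_1,\cdot)\le2\rho$ on $[t_1-\rho,t_2]$. Since $|\nabla\sqrt z|\le1.2$ by (\ref{quad}), we have $\frac\rho9\le z\le3\rho$ in $D\times[t_1-\rho,t_2]$. Rescale space by $\sqrt\rho$, and time and $z$ by $\rho$. Then $z$, $\frac1z$, $\nabla z$, $D^2z$ and $z_t$ are bounded by constants depending only on $n$, and by interpolation the drift $\frac{\nabla z}z$ is bounded in $C^{\frac12,\frac14}$. The equation for $b\le1$ has bounded coefficients, so interior $L^p$ estimates bound $b$, and thus also the zero-order coefficient, in $C^{\frac12,\frac14}$. The Schauder estimate and the local bound by the $L^1$ mean now give, in the unscaled variables,
\[
 H(t)\le\frac{C}{\rho|D|}\int_{t-\rho}^t\int_D\frac b\rho\le\frac{C}{\rho|D|}\int_{t-\rho}^t\int_Du\qquad\mbox{for }t\in[t_1,t_2].
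\]
We integrate over $t$ and estimate the contribution of $(t_1-\rho,t_1)$ by Lemma \ref{up}. This proves the first inequality in (\ref{H}). The second is Lemma \ref{flux}, applied with $3\rho$.
\end{proof}

Close to $\xi$, the number $\omega$ is not small. The key step is that cancellations improve (\ref{H}) in this region.

\begin{lem}\label{inner}
Let $0\le t_1<t_2<T$ be such that $m(t_2)\ge(1-\eta)m(t_1)$, and let $m_1:=m(t_1)$ and $\Lambda:=|\ln m_1|$. Then
\[
 \bigg|\int_{t_1}^{t_2}D^2b(x,t)\,dt\bigg|\le C\Lambda^{-\frac43}\qquad\mbox{whenever }|x-\xi(t_1)|\le\tfrac12\Lambda^3\sqrt{m_1}.
\]
\end{lem}
\begin{proof}
Let $y:=(x-\xi(t_1))/\sqrt{m_1}$ and $R:=\Lambda^3$, and let $t\in[t_1,t_2]$. By (\ref{mono}) we have $z(\xi(t_1),t)\le(1+\eta)m_1$, so that $|\xi(t)-\xi(t_1)|\le2\sqrt{\eta m_1}$ by (\ref{quad}). Hence in $B_{1/K}$,
\[
 \bigg|\frac{z}{m_1\jy^2}-1\bigg|\le C\sqrt\eta\qquad\mbox{and}\qquad\int_{t_1}^{t_2}u\,dt=\ln\frac{z(\cdot,t_1)}{z(\cdot,t_2)}+\int_{t_1}^{t_2}\kappa\,dt\le C\sqrt\eta .
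\]
Lemma \ref{reg} thus applies at each point with $|y|\le R$, with $\rho$ comparable to $m_1\jy^2$ and $|\ln\rho|\ge\frac\Lambda2$. We have $|\nabla v_t|\le|\nabla u|+|\nabla\kappa|\le C\rho^{-\frac12}(H+\kappa^\star)$ there. For small $\sigma$, the first inequality in (\ref{H}) and (\ref{quad}) therefore show that for $|y|\le R$,
\begin{equation}\label{i1}
 \int_{t_1}^{t_2}|\nabla_yv_t|\,dt\le\frac{C\sqrt\eta}{\jy}\qquad\mbox{and}\qquad\bigg|\nabla_yv(\cdot,t_1)+\frac{2y}{1+|y|^2}\bigg|\le\frac{C\eta}{\jy}.
\end{equation}
From now on, all derivatives are taken with respect to $y$. Let $\gamma:=2-\frac1{30}$ and
\[
 \varphi(y,t):=\frac1{m_1}\int_{t_1}^tb\,ds,\qquad \mathcal N:=\sup_{t\in[t_1,t_2]}\ \sup_{|y|\le R}\jy^{1-\gamma}|\nabla\varphi(y,t)|<\infty .
\]
Integrating the equation for $b$ in time, we obtain
\begin{align*}
 \Delta\varphi(t)+\nabla v(t_1)\cdot\nabla\varphi(t)
 &=b(t)-b(t_1)+\int_{t_1}^tb\,v_s\,ds\\
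 &\quad-\int_{t_1}^t\nabla v_s(s)\cdot\big(\nabla\varphi(t)-\nabla\varphi(s)\big)\,ds .
\end{align*}
Here $b\le C\Lambda^{-\frac32}$ by Lemma \ref{up}, and $\int_{t_1}^{t_2}|v_s|\,ds\le C$. In view of (\ref{i1}), this entails that
\begin{equation}\label{i2}
 |L_0\varphi|\le C\Lambda^{-\frac32}+C\sqrt\eta\,\jy^{\gamma-2}\mathcal N\qquad\mbox{for }|y|\le R.
\end{equation}
For $\frac R2\le|y|\le R$, the second inequality in (\ref{H}) gives
\[
 |\nabla\varphi|\le CR\big(\Lambda^{-\frac32}+R^{-\frac12}\big)\le CR\Lambda^{-\frac32}.
\]
Since $R^{2-\gamma}=\Lambda^{\frac1{10}}$, Lemma \ref{ell} yields $\mathcal N\le C\Lambda^{-\frac75}+C\sqrt\eta\,\mathcal N$. As $C$ depends only on $n$, we can fix $\eta$ so small that the last term is absorbed. Together with (\ref{i2}), this shows that
\[
 \jy^{-1}|\nabla\varphi|+|\Delta\varphi|\le C\Lambda^{-\frac75}\qquad\mbox{for }|y|\le R.
\]

Given $y_1$ with $|y_1|\le\frac R2$, let $r:=\langle y_1\rangle/32$ and $\widetilde\varphi:=r^{-2}\big(\varphi(y_1+r\,\cdot\,,t_2)-\varphi(y_1,t_2)\big)$ on $B_1$. The Calder\'on--Zygmund estimate gives $\|D^2\widetilde\varphi\|_{L^p(B_{1/2})}\le C\Lambda^{-\frac75}$ for $p:=40n$, while $\|D^2\widetilde\varphi\|_{C^{1/2}(B_{1/2})}\le C$ by (\ref{H}). Interpolation with the exponent $\frac p{p+2n}=\frac{20}{21}$ yields $|D^2\widetilde\varphi(0)|\le C\Lambda^{-\frac43}$, which is the claim.
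\end{proof}

Because $\frac43>1$, these contributions can be summed.

\begin{lem}\label{close}
We have $T=\tm$.
\end{lem}
\begin{proof}
In view of (\ref{time}), it suffices to show that $|D^2z(x,t)-D^2z(x,0)|\le\frac\eta2$ for all $x\in\Omega_\ell$ and $t\in(0,T)$. By (\ref{sys}),
\[
 D^2z_t=-D^2b+a\eps\Big\{(v-1)D^2z-\frac{\nabla z\otimes\nabla z}{z}\Big\}.
\]
Since $z\le1$ and $|D^2z|\le K+1$, we have $|\nabla z|\le C_K$. By Lemma \ref{basic}, the last term is thus bounded by $C_K\kappa^\star$, and its time integral by $C_K\sqrt\sigma$. It remains to estimate $J:=|\int_0^tD^2b(x,s)\,ds|$.

If $z(x,0)\ge\frac{\rho_0}{16}$, then (\ref{b1}) implies that $z\ge\frac{\rho_0}{64}$ throughout $[-1,T)$ in a neighborhood of $x$ whose radius does not depend on $\sigma$ or $\ell$. The boundaries $\partial\Omega_\ell$ are uniformly smooth for $\ell<1$. As in the proof of Lemma \ref{reg}, local Schauder estimates and (\ref{b1}) give $|D^2b(x,s)|\le C_K\eps$. Hence $J\le C_K\sigma$ by (\ref{time}).

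If $z(x,0)<\frac{\rho_0}{16}$, we divide $[0,t]$ at the times $t_j$, $j\ge0$, at which $m(t_j)=(1-\eta)^jm(0)$. Then $\Lambda_j:=|\ln m(t_j)|\ge|\ln2\sigma|+j\eta$. Let $t_k$ be the first of these times, if there is any, for which
\[
 |x-\xi(t_k)|>\tfrac12\Lambda_k^3\sqrt{m(t_k)} .
\]
By Lemma \ref{inner}, the subintervals before $t_k$, or all of them if there is no such time, contribute at most
\[
 C\sum_{j\ge0}\Lambda_j^{-\frac43}\le C\eta^{-1}|\ln\sigma|^{-\frac13}.
\]
On $[t_k,t]$, we infer from (\ref{quad}) and (\ref{mono}) that $z(x,\cdot)\ge\frac\rho4$, where $\rho:=z(x,t_k)$ satisfies $c\Lambda_k^6m(t_k)\le\rho\le\frac{\rho_0}8$. By a single application of Lemma \ref{reg}, this whole interval contributes at most $C\omega(\rho,t_k)\le C|\ln\rho_0|^{-\frac32}$.

We choose $\rho_0$ such that the last quantity is at most $\frac\eta4$, and then $\sigma$ such that all other contributions add up to at most $\frac\eta4$.
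\end{proof}

Returning to the original variables, we obtain the criterion.

\begin{cor}\label{crit}
Let $x_0\in\Omega$ and $K\ge2$. Then there is $\sigma_0>0$ such that for each $\sigma\in(0,\sigma_0)$ one can find $\ell_0>0$ with the following property: every solution that has a $(K,\sigma,\ell)$-peak at $x_0$ for some $\ell<\ell_0$ undergoes single-point blow-up.
\end{cor}
\begin{proof}
We argue in the rescaled variables. By Lemma \ref{close} and (\ref{time}), $\tm<\infty$, so $u$ is unbounded by Lemma \ref{loc}. Since $u\le2K\eps/m$ and $m$ decreases, $m(t)\to0$ as $t\nearrow\tm$. Then $u(\xi(t),t)\ge\frac h{2m}\to\infty$ by Lemma \ref{low}, and $\xi(t)$ converges to some $\xi_\star$ by (\ref{mono}). By (\ref{b1}), $z(\cdot,t)$ converges uniformly. According to Lemma \ref{basic}, its limit is comparable to $|x-\xi_\star|^2$ in $B_{1/K}$ and bounded from below outside this ball. This gives (\ref{profile}), and also the boundedness of $u=b/z$ away from $\xi_\star$.
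\end{proof}

\section{Evolution of narrow perturbations}\label{s5}
From here on we use the original variables. Let $(\hu,\hv)$ and $(u,v)$ be two solutions on a time interval $I$ with left endpoint $t_0$. Put $\hb:=\hu e^{-\hv}$, $\phi:=v-\hv$ and $\beta:=b-\hb$. By (\ref{0b}),
\begin{equation}\label{diff}
 \phi_t=\hu(e^\phi-1)-a\phi+e^v\beta,\qquad e^v\beta_t=\nabla\cdot(e^v\nabla\beta+F)+f,
\end{equation}
where
\[
 F:=(e^v-e^{\hv})\nabla\hb\qquad\mbox{and}\qquad f:=-(e^v-e^{\hv})\hb_t-(uv_t-\hu\,\hv_t),
\]
and where $\nabla\beta\cdot\nu=F\cdot\nu=0$ on $\partial\Omega$. We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$. The first lemma converts smallness in $L^2$ into uniform smallness of $\beta$, without any information on $\nabla v$.

\begin{lem}\label{DG}
Let $M\ge1$, $\lambda\in\R$ and $\delta\in(0,1]$. Suppose that for $t\in I$ we have $e^{\lambda t}\le1$ and $\hu,\hv,|\nabla\hb|,|\hb_t|\le M$, and that
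\[
 \|\phi\|_\infty+\|\beta\|_\infty\le Me^{\lambda t},\qquad\|\phi\|_2+\|\beta\|_2\le\delta e^{\lambda t},\qquad\|\beta(\cdot,t_0)\|_\infty\le\delta e^{\lambda t_0}.
\]
Then $\|\beta\|_\infty\le C\delta^{\frac14}e^{\lambda t}$ on $I$, where $C$ depends only on $M$, $\lambda$, $a$ and $\Omega$.
\end{lem}
\begin{proof}
The hypotheses imply that $|v_t|\le C$ and $|F|+|f|\le C(|\phi|+|\beta|)$. With $M':=1+\sup|v_t|$, the function $w:=e^{-\lambda t}\beta$ satisfies
\[
 e^v(w_t+M'w)=\nabla\cdot(e^v\nabla w+\widetilde F)+\widetilde f,
\]
where $\|\widetilde F\|_8+\|\widetilde f\|_8\le C\delta^{\frac14}$ by interpolation. For $k\ge\delta$ let
\[
 w_k:=(w-k)_+,\qquad Y(t):=\io e^vw_k^2,\qquad A(k):=\sup_{t\in I}|\{w(\cdot,t)>k\}|.
\]
Testing with $w_k$ and using $e^v\ge1$, we obtain $Y'+\|w_k\|_{W^{1,2}}^2\le C\delta^{\frac12}A(k)^{\frac34}$. Since $W^{1,2}(\Omega)\hookrightarrow L^4(\Omega)$, we also have $Y\le CA(k)^{\frac12}\|w_k\|_{W^{1,2}}^2$. As $Y(t_0)=0$, it follows that $Y\le C\delta^{\frac12}A(k)^{\frac54}$ on $I$, and hence
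\[
 (k'-k)^2A(k')\le C\delta^{\frac12}A(k)^{\frac54}\qquad\mbox{for all }k'>k\ge\delta.
\]
By Stampacchia's iteration lemma (\cite[Chapter II, Lemma B.1]{KiSt}), such an inequality implies that $A(\delta+C\delta^{\frac14})=0$. The same argument applies to $-w$.
\end{proof}

Near a constant equilibrium, no perturbation grows faster in $L^2$ than at the rate $\mu-a$ of the linearized ordinary differential equation.

\begin{lem}\label{en}
Let $(\hu,\hv)\equiv(\mu,\frac\mu a)$ with $\lambda:=\mu-a\ne0$, and put
\[
 E:=\io\big(|\lambda|\phi^2+\hb^{-1}e^v\beta^2\big)\qquad\mbox{and}\qquad\chi:=\|\phi\|_\infty+\|\beta\|_\infty.
\]
\begin{itemize}
\item[(i)] If $\lambda>0$ and $\chi\le M$, then $E'\le(2\lambda+C\chi)E$ with $C=C(M,\mu,a)$.
\item[(ii)] If $\lambda<0$, then there are $c>0$ and $\chi_0>0$, locally uniform in $\mu\in(0,a)$, such that $E'\le-2cE$ whenever $\chi\le\chi_0$ and $\io u=\mu|\Omega|$.
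\end{itemize}
\end{lem}
\begin{proof}
Here $F=0$ and $f=-u\phi_t$. Moreover, $u=\hb e^{\hv}+O(\chi)$ and $\phi_t=\lambda\phi+e^{\hv}\beta+O(\chi)(|\phi|+|\beta|)$. Therefore
\[
 \tfrac12E'=\io\big(|\lambda|\phi-e^{\hv}\beta\big)\big(\lambda\phi+e^{\hv}\beta\big)-\hb^{-1}\io e^v|\nabla\beta|^2+O(\chi)E.
\]
If $\lambda>0$, the first integral is at most $\lambda^2\io\phi^2\le\lambda E$, which proves (i).

If $\lambda<0$, it equals $-\|g\|_2^2$ with $g:=\lambda\phi+e^{\hv}\beta$. The mass constraint reads $\io(g+a\phi)=O(\chi)\sqrt E$. Thus $|\io\phi|$, and then also $|\io\beta|$, is bounded by $C\|g\|_2+C\chi\sqrt E$. By the Poincar\'e inequality, $E\le C(\|g\|_2^2+\|\nabla\beta\|_2^2)+C\chi^2E$, and (ii) follows.
\end{proof}

We now fix $x_0\in\Omega$ and treat two settings at once, for small $\ell>0$.
\begin{itemize}
\item[(I)] The number $\tau>0$ is fixed, $(\hu,\hv)$ is a solution on $[-\tau,0]$ starting from data in $X$, and $\lambda:=0$.
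\item[(II)] We have $(\hu,\hv)\equiv(\mu,\frac\mu a)$ with $\lambda:=\mu-a>0$, and $\tau:=\ln^2\ell$.
\end{itemize}
Given a nonnegative $\Phi_0\in C_0^\infty(B_1)$, let $\Phi=\Phi(y,t)$ solve
\begin{equation}\label{ode}
 \Phi_t=\hu(x_0,t)(e^\Phi-1)-a\Phi\quad\mbox{for }t\in[-\tau,0],\qquad\Phi(\cdot,0)=\Phi_0 .
\end{equation}
Since $\Phi\ge0$ and $\Phi_t\ge(\hu(x_0,t)-a)\Phi$, this backward problem is solvable on all of $[-\tau,0]$, with $\Phi\le Ce^{\lambda t}$. Differentiating (\ref{ode}) and arguing by induction, we obtain
\begin{equation}\label{Phik}
 |D_y^k\Phi(y,t)|\le C_ke^{\lambda t}\qquad\mbox{for all $k\ge0$ and $t\in[-\tau,0]$.}
\end{equation}
Here and in the next lemma, constants may depend on $(\hu,\hv)$ and $\Phi_0$, but not on $\ell$. Put $\Phi_\ell(x,t):=\Phi(\frac{x-x_0}\ell,t)$, and let $(u,v)$ be the solution with the data
\begin{equation}\label{data}
 u=c_\ell\,\hu\,e^{\Phi_\ell}\quad\mbox{and}\quad v=\hv+\Phi_\ell\qquad\mbox{at }t=-\tau,
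\end{equation}
where $c_\ell$ is determined by $\io u=\io\hu$. These data belong to $X$, and
\begin{equation}\label{cl}
 0\le1-c_\ell\le C\ell^ne^{-\lambda\tau}.
\end{equation}
We measure the error in the norm $\|\varphi\|_{(\ell)}:=\sum_{k=0}^2\ell^k\|D^k\varphi\|_\infty$. As in the stability analysis in \cite{TW}, we assume an exponentially weighted bound on a maximal time interval and then improve it.

\begin{lem}\label{track}
In both settings, for small $\ell$ the solution $(u,v)$ exists beyond $t=0$, and
\[
 \sup_{t\in[-\tau,0]}\Big\{\|b-\hb\|_\infty+\|v-\hv-\Phi_\ell\|_{(\ell)}\Big\}\to0\qquad\mbox{as }\ell\searrow0 .
\]
\end{lem}
\begin{proof}
Let $W:=\phi-\Phi_\ell$. At $t=-\tau$ we have $W=0$ and $\beta=(c_\ell-1)\hb$. Let $I=[-\tau,t^\star)$, $t^\star\le0$, be the maximal interval on which the solution exists and
\begin{equation}\label{boot2}
 \|\beta\|_\infty+\|W\|_{(\ell)}<e^{\lambda t}.
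\end{equation}
Then $\|\phi\|_{(\ell)}+\|\phi_t\|_\infty\le Ce^{\lambda t}$ on $I$ by (\ref{Phik}) and (\ref{diff}).

Initially, $\|\phi\|_2+\|\beta\|_2\le C\ell^{\frac n2}e^{-\lambda\tau}$. In setting (I), (\ref{diff}) gives $\frac d{dt}\io(\phi^2+e^v\beta^2)\le C\io(\phi^2+e^v\beta^2)$. In setting (II) we use Lemma \ref{en}(i) and the fact that $\int_I\chi\le C$. In both cases $\|\phi\|_2+\|\beta\|_2\le C\ell^{\frac12}e^{\lambda t}$ on $I$, so Lemma \ref{DG} shows that $\|\beta\|_\infty\le C\ell^{\frac18}e^{\lambda t}$.

Next, we write the second equation in (\ref{diff}) as
\[
 \beta_t=\Delta\beta+\nabla v\cdot\nabla\beta+\nabla\phi\cdot\nabla\hb-(bv_t-\hb\,\hv_t)
\]
and pass to the variables $(x/\ell,t/\ell^2)$. Then $v$ has bounded second spatial derivatives and a bounded time derivative, so the drift is bounded in $C^{\vartheta,\frac\vartheta2}$. On cylinders of unit size, the rescaled term $\ell^2\nabla\phi\cdot\nabla\hb$ has norm at most $C\ell e^{\lambda t}$ in this space. The rescaled last term is $\ell^2$ times a smooth function of $(\hb,\hv,\beta,\phi)$ that vanishes for $\beta=\phi=0$. By (\ref{cl}), the initial value of $\beta$ is bounded by $C\ell e^{-\lambda\tau}$ in $C^{2+\vartheta}$. Local $L^p$ estimates, followed by Schauder estimates, hence yield
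\[
 \|\beta\|_{(\ell)}\le C\ell^{\frac18}e^{\lambda t}\qquad\mbox{on }I.
\]

Finally, by (\ref{diff}) and (\ref{ode}),
\[
 W_t=\Big\{\hu\,e^{\Phi_\ell}\int_0^1e^{sW}ds-a\Big\}W+\big(\hu-\hu(x_0,t)\big)\big(e^{\Phi_\ell}-1\big)+e^v\beta .
\]
In the norm $\|\cdot\|_{(\ell)}$, the expression in braces differs from $\lambda$ by at most $Ce^{\lambda t}$. The second summand is bounded by $C\ell$ in setting (I) and vanishes in setting (II). Since $\int_Ie^{\lambda t}dt\le C$, Gronwall's lemma, applied to $e^{-\lambda t}W$, gives $\|W\|_{(\ell)}\le C\tau\ell^{\frac18}e^{\lambda t}$.

As $\tau\ell^{\frac18}\to0$, this improves (\ref{boot2}) by a factor tending to zero. Because $u$ is bounded on $I$, Lemma \ref{loc} shows that $t^\star=0$ and that the solution exists beyond this time.
\end{proof}

\section{Blow-up from small perturbations. Proofs of the main results}\label{s6}
We now choose the terminal value in (\ref{ode}) so as to meet the blow-up criterion.

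\begin{lem}\label{choice}
In each of the settings (I) and (II) there is a nonnegative $\Phi_0\in C_0^\infty(B_1)$ such that the data in (\ref{data}) belong to $\calS$ for all sufficiently small $\ell$.
\end{lem}
\begin{proof}
Let $z_\star:=e^{-\hv(x_0,0)}\le1$. Take a smooth function $\psi$ with $0\le\psi\le1$ which equals $1$ for $|y|^2\le\frac{z_\star}4$ and vanishes for $|y|^2\ge\frac{z_\star}2$. For $\sigma\in(0,\frac{z_\star}2)$ define
\[
 \zeta_\sigma(y):=\psi(y)(\sigma+|y|^2)+(1-\psi(y))z_\star\qquad\mbox{and}\qquad\Phi_0:=\ln\frac{z_\star}{\zeta_\sigma}\ge0 .
\]
Then $\zeta_\sigma\ge\min\{|y|^2,\frac{z_\star}4\}$, and $\zeta_\sigma$ is bounded in $C^2(\R^n)$ uniformly in $\sigma$. For fixed $\sigma$, Lemma \ref{track} shows that as $\ell\searrow0$, uniformly for $t\in[-\ell^2,0]$,
\[
 \|b(\cdot,t)-\hb(\cdot,0)\|_\infty\to0\quad\mbox{and}\quad
 \Big\|e^{-v(x_0+\ell\,\cdot\,,t)}-\frac{e^{-\hv(x_0+\ell\,\cdot\,,0)}}{z_\star}\,\zeta_\sigma\Big\|_{C^2(\bom_\ell)}\to0 .
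\]
The factor in front of $\zeta_\sigma$ is bounded from above and below by positive constants. It tends to $1$ on $B_1$, and its first and second derivatives tend to zero uniformly. Hence there is $K\ge2$, independent of $\sigma$, such that $(u,v)$ has a $(K,\sigma,\ell)$-peak at $x_0$ whenever $\ell$ is small in dependence on $\sigma$.

We fix $\sigma$ according to Corollary \ref{crit}. Then single-point blow-up occurs for all small $\ell$. The inequalities in Definition \ref{peak} are strict and refer to compact sets. By Lemma \ref{loc}, for each such $\ell$ they remain valid for all data in a neighborhood of (\ref{data}) in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{choice} in setting (II). The data in (\ref{data}) are smooth, constant outside $B_\ell(x_0)$ and of mass $\mu|\Omega|$. By (\ref{Phik}),
\[
 \|\Phi_\ell(\cdot,-\tau)\|_{C^k(\bom)}\le C_k\ell^{-k}e^{-(\mu-a)\ln^2\ell}\to0\qquad\mbox{as }\ell\searrow0
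\]
for each $k$, and $c_\ell\to1$ by (\ref{cl}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(\hu,\hv)$ be the solution with data $(u_0,v_0)$, and put
\[
 A(x,t):=\exp\int_0^t\big(\hu(x,s)-a\big)\,ds\qquad\mbox{and}\qquad Q(x,t):=\int_0^t\hu A\,ds=A(x,t)-1+a\int_0^tA\,ds .
\]
We claim that $Q$ is unbounded in $\Omega\times(0,\tm)$. If $\tm=\infty$, then $\ouz\ge a$. By Jensen's inequality and mass conservation, the spatial mean of $A(\cdot,t)$ is at least $e^{(\ouz-a)t}\ge1$, so that the mean of $Q(\cdot,t)$ is at least $at$. If $\tm<\infty$, then $\hv$ is unbounded, since otherwise the maximum principle in (\ref{0b}) would bound $\hb$ and hence $\hu$. In this case the claim follows from $Q\ge e^{-at}(\hv-v_0)$.

Given $\delta'>0$, we may thus pick $x_0\in\Omega$ and $\tau\in(0,\tm)$ with $Q(x_0,\tau)\ge2/\delta'$. We apply Lemma \ref{choice} in setting (I), shifting time so that (\ref{ode}) is posed on $[0,\tau]$. Wherever $\Phi>0$, we have $\Phi_t\ge(\hu(x_0,t)-a)\Phi+\frac12\hu(x_0,t)\Phi^2$, that is,
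\[
 \Big(\frac{A(x_0,t)}{\Phi}\Big)_t\le-\frac12\,\hu(x_0,t)A(x_0,t).
\]
Integration shows that $0\le\Phi(\cdot,0)\le2/Q(x_0,\tau)\le\delta'$, regardless of the size of $\Phi_0$. The data from (\ref{data}) therefore satisfy
\[
 0\le\widetilde v_0-v_0\le\delta'\qquad\mbox{and}\qquad e^{-\delta'}u_0\le\widetilde u_0\le e^{\delta'}u_0.
\]
They have the same mass as $(u_0,v_0)$ and belong to $\calS$ for small $\ell$. Since $\delta'$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We compare the solution with $(\hu,\hv):=(\ouz,\frac{\ouz}a)$. For small $\delta$, the number $\ouz$ lies in a fixed compact subset of $(0,a)$. Take $c$ and $\chi_0$ from Lemma \ref{en}(ii), and decrease them so that $\ouz e^{\chi_0}-a\le-2c$. Initially $\chi\le C\delta$. Let $I$ be the maximal interval on which $\chi(t)<\chi_0e^{-ct}$.

On $I$, Lemma \ref{en} gives $\|\phi\|_2+\|\beta\|_2\le C\delta e^{-ct}$, whence $\|\beta\|_\infty\le C\delta^{\frac14}e^{-ct}$ by Lemma \ref{DG}. By (\ref{diff}), $|\phi|_t\le-2c|\phi|+C|\beta|$ for a.e.\ $t$, so that also $\|\phi\|_\infty\le C\delta^{\frac14}e^{-ct}$. For small $\delta$ this improves the assumed bound. In view of Lemma \ref{loc}, we conclude that $I=[0,\infty)$.
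\end{proof}

\end{document}
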